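\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={6.6in,9.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\cycgcd}{\mathrm{cycgcd}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Nm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{A short proof of the asymptotics of inner Galois extensions}
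\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gundlach and Seguin determined the asymptotic number of inner Galois extensions of a simple $\Q$-algebra with given center, given degree and bounded discriminant.
We give a short proof of their theorem, including the positivity of the leading coefficient and the version for division algebras.
The only analytic result we quote is Landau's prime ideal theorem.
Erasing one local invariant at a time leads to two first-order differential equations, which take the place of character sums, Artin $L$-functions and the Tauberian theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Malle \cite{malle} proposed asymptotics of the shape $CX^{1/a}(\log X)^{b-1}$ for number fields with a given Galois group and discriminant at most $X$.
Formulas of this shape also govern noncommutative algebras.
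Linowitz, McReynolds, Pollack and Thompson \cite[Theorem~1.5]{lmpt} proved one for central division algebras of given dimension over a number field.
Gundlach and Seguin \cite[Theorem~2.16]{gs} then treated the inner Galois extensions of an arbitrary simple $\Q$-algebra.

Both results were obtained from Dirichlet series.
In \cite{gs}, additive characters detect the condition that the local invariants sum to zero.
The resulting Euler products are compared with powers of Artin $L$-functions, and Delange's Tauberian theorem is applied.
The leading coefficient comes out as a sum over characters, so a further argument is needed to rule out cancellation.
Division algebras are extracted by M\"obius inversion.
We know of no other proof of the general theorem.

\subsection{Focus of this work}

This article reproves \cite[Theorem~2.16]{gs}, stated below as Theorem~\ref{thm:main}, without assuming any result of that paper.
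We keep its terminology.
All algebras are finite-dimensional over $\Q$.

\begin{definition}
Let $K$ be a simple $\Q$-algebra.
A simple $\Q$-algebra $L$ together with an embedding of $K$ is called an \emph{extension} $L/K$, of \emph{degree} $\dim_\Q L/\dim_\Q K$.
Isomorphisms of extensions must respect the embeddings.
We call $L/K$ \emph{inner Galois} when each of its automorphisms is a conjugation by a unit of $L$, and the elements fixed by all its automorphisms are exactly those of $K$.
\end{definition}

\subsubsection{Strategy.}

An extension is encoded by its local invariants, which sum to zero.
The cheapest way to ramify at a prime is with an invariant of a certain prime order $u$.
We call what remains after deleting these cheap invariants the \emph{core} of the extension.
Cores are sparse enough to be handled by dominated convergence, so it suffices to count the extensions with one given core.

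This means counting maps from a set of primes to a group of order $u$, with a prescribed sum~$t$.
Erasing one nonzero value of such a map gives a map with sum different from $t$, and the sum tells us which value was erased.
This observation yields a differential equation, whose solution is the required asymptotic formula (Proposition~\ref{prop:count}).
Every core contributes a \emph{positive} constant, so there is no cancellation to exclude.
Up to one exception per core, being a division algebra depends on the core alone, so no sieve is needed either.

\subsubsection{Earlier work.}

The passage to local invariants follows \cite{lmpt,gs}.
The embedding criterion of Lemma~\ref{lem:embed} is a case of results of Yu \cite[\S2]{yu}, whose bimodule argument we use; it is equivalent to \cite[Lemma~2.5]{gs} over number fields.
Lemma~\ref{lem:primes} is the density argument of Frobenius \cite{frobenius}, with Landau's error term inserted.

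Weighting a sum by a logarithm and splitting off a prime is Chebyshev's device.
It was developed for multiplicative functions by Wirsing \cite{wirsing} and by Levin and Fa\u{\i}nle\u{\i}b \cite{lf}, where it leads to a differential equation; see also \cite[Theorem~1.1]{ik} and \cite{rss}.
Step~2 in the proof of Proposition~\ref{prop:count} is a version of their method.
Wirsing's theorem was already applied in \cite[Theorem~1.7]{lmpt}, to quaternion algebras with prescribed quadratic subfields.
Fixing the non-minimal ramification and summing over it afterwards is also a familiar device, used for abelian fields in \cite{ray}, for example.
Our contribution is to run Chebyshev's device for all values of the sum at once, and to arrange the count by cores so that a single estimate gives every assertion of the theorem.

\subsection{Preliminaries and notation}

\subsubsection{Terminology.}

The norm of a prime $p$ is $\Nm p$, and $\Cent_L(K)$ is the centralizer of $K$ in $L$.
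For $y\geq1$ we put $\ell(y)=1+\log y$.
Maps on sets of places are always finitely supported, and are extended by zero when necessary.
The sum of the values of such a map $\lambda$ is written $\sigma(\lambda)$.

\subsubsection{Simple algebras and Brauer groups.}
\label{sss:brauer}

Let $Z$ be a number field and $L$ a central simple $Z$-algebra of dimension $M^2$.
We use the following classical facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{A}
(Wedderburn.) We have $L\simeq\mathfrak M_r(D)$ for a division algebra $D$, and $M/r$ is called the \emph{index}.
Every $L$-module is a direct sum of copies of $D^r$.
\item\label{B}
(Skolem--Noether and centralizer theorems \cite[Tags 074Q, 074T]{stacks}.)
Any two $Z$-embeddings of a simple $Z$-algebra $K$ in $L$ are conjugate under $L^\times$.
If $K\subseteq L$, then $\Cent_L(\Cent_L(K))=K$.
\item\label{C}
(Albert--Brauer--Hasse--Noether \cite[(31.9), (32.13), (32.19)]{reiner}.)
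Local invariants identify $\Br(Z)$ with the group of maps $\lambda$ from the places of $Z$ to $\Q/\Z$ which vanish at complex places, lie in $\{0,\frac12\}$ at real places, and satisfy $\sigma(\lambda)=0$.
The index of a class equals its order.
For a finite extension $F/Z$ and places $w\mid v$, we have $\inv_w(F\otimes_ZL)=[F_w:Z_v]\inv_v(L)$.
\item\label{D}
(Discriminants \cite[(25.10)]{reiner}.)
The norm $d(L/Z)$ of the discriminant of a maximal order of $L$ is $\prod_p\Nm p^{M^2(1-1/\ord(\inv_pL))}$, where $p$ runs over the primes of $Z$.
\end{enumerate}

\subsubsection{The prime ideal theorem.}

Landau proved that a fixed number field has $\operatorname{li}(y)+O(ye^{-c\sqrt{\log y}})$ primes $q$ of norm at most $y$, for some $c>0$ \cite[Satz~191]{landau}, \cite[Theorem~8.9]{mv}.
We need only the following weaker statement, which follows by partial summation:
\begin{equation}\label{eq:landau}
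\sum_{\Nm q\leq y}\log\Nm q=y+O\bigl(y/\ell(y)^2\bigr)\qquad(y\geq1).
\end{equation}

\section{Inner Galois extensions}

Subsection~\ref{ss:facts} contains two algebraic lemmas.
The theorem is stated in Subsection~\ref{ss:main} and translated into local invariants in Subsection~\ref{ss:local}.
Subsection~\ref{ss:count} proves the key estimate.
We deduce part~(i) of the theorem in Subsection~\ref{ss:cores}, and part~(ii) in Subsection~\ref{ss:division}.

\subsection{Embeddings of simple algebras}
\label{ss:facts}

Throughout this section, $F/Z$ is an extension of number fields of degree $d$, and $K$ is a central simple $F$-algebra of dimension $m^2$.

\begin{lemma}\label{lem:inner}
Every extension $L/K$ with center $Z$ is inner Galois.
Two such extensions are isomorphic if and only if they are isomorphic as $Z$-algebras.
\end{lemma}

\begin{proof}
Automorphisms of $L/K$ fix $Z$, so by \ref{B} they are the conjugations by units of $\Cent_L(K)$.
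These units span $\Cent_L(K)$, since for any element $z$ of this algebra, $z-r$ is invertible for all but finitely many $r\in\Q$.
The fixed algebra is therefore $\Cent_L(\Cent_L(K))=K$.
Isomorphisms of extensions are $Z$-linear.
Conversely, by \ref{B}, a $Z$-algebra isomorphism respects the embeddings of $K$ after composition with an inner automorphism.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $j\geq1$ be an integer, and let $L$ be a central simple $Z$-algebra of dimension $M^2$, where $M=dmj$.
Then $K$ embeds in $L$ over $Z$ if and only if $j\bigl([K]-[F\otimes_ZL]\bigr)=0$ in $\Br(F)$.
\end{lemma}

\begin{proof}
The central simple $F$-algebra $B=K\otimes_ZL^{\op}$ has dimension $(mM)^2$ and class $[K]-[F\otimes_ZL]$.
Let $i$ be its index, which is also the order of this class.
By \ref{A}, the simple $B$-module has dimension $dmMi$ over $Z$.
Hence $B$ has a module of $Z$-dimension $M^2=dmMj$ if and only if $i\mid j$.

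An embedding of $K$ makes $L$ into such a module.
Conversely, such a module is isomorphic to $L$ as a right $L$-module, by \ref{A}.
The action of $K$ then gives a $Z$-algebra homomorphism $K\to\End_L(L)=L$, which is injective because $K$ is simple.
\end{proof}

\subsection{Notation and main theorem}
\label{ss:main}

\subsubsection{The Galois group.}

Write $\widehat F$ for the Galois closure of $F/Z$ and $G$ for its Galois group, which permutes the $d$ embeddings of $F$ in $\widehat F$ over $Z$.
Let $\cycgcd(g)$ be the greatest common divisor of the cycle lengths of $g\in G$, and $U$ the least common multiple of these numbers.
Thus $U\mid d$.

\subsubsection{The exponents.}

Choose an integer $j\geq1$ such that $n=dj^2\geq2$, and put $M=dmj$.
Let $u$ be the least prime factor of $jU$,%
\footnote{For the statement to make sense one needs $jU>1$.
As in \cite{gs}, this follows from the theorem that a transitive group of degree $d\geq2$ contains a fixed-point-free element of prime power order \cite[Theorem~1]{fks}.
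That theorem plays no other role here.}
and set
\[
\beta=\frac{\bigl|\{g\in G: u\mid j\cdot\cycgcd(g)\}\bigr|}{|G|},
\qquad a=M^2\Bigl(1-\frac1u\Bigr),
\qquad b=(u-1)\beta .
\]
Since $u$ is a prime dividing $jU$, we have $\beta>0$ and $u\mid M$.

\subsubsection{The statement.}

\begin{theorem}[Gundlach--Seguin]\label{thm:main}
Let $N(X)$ count the isomorphism classes of inner Galois extensions $L/K$ of degree $n$ with center $Z$ and $d(L/Z)\leq X$.
Let $N'(X)$ count those which are division algebras.
\begin{enumerate}[label=(\roman*)]
\item Either $N$ is identically zero, or $N(X)\sim CX^{1/a}(\log X)^{b-1}$ as $X\to\infty$, for some $C>0$.
\item Either $N'$ is identically zero, or $N'(X)\sim C'X^{1/a}(\log X)^{b-1}$ as $X\to\infty$, for some $0<C'\leq C$.
\end{enumerate}
\end{theorem}

\subsection{Translation into local invariants}
\label{ss:local}

For a place $v$ of $Z$, let $\Lambda_v$ be the set of $t\in\frac1M\Z/\Z$ which are invariants of classes in $\Br(Z_v)$ and satisfy
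\[
j\bigl([F_w:Z_v]\,t-\inv_wK\bigr)=0\qquad\text{for every place $w\mid v$ of $F$.}
\]
Let $\Lambda$ be the set of maps $\lambda$ with $\lambda(v)\in\Lambda_v$ for all $v$ and $\sigma(\lambda)=0$.
For any $\Q/\Z$-valued map $\lambda$, define
\[
H(\lambda)=\prod_{p\text{ prime}}\Nm p^{\,(1-1/\ord\lambda(p))/(1-1/u)} .
\]

\begin{proposition}\label{prop:param}
Taking local invariants gives a bijection $L\mapsto\lambda$ from the isomorphism classes of inner Galois extensions of $K$ of degree $n$ and center $Z$ onto $\Lambda$.
We have $d(L/Z)=H(\lambda)^a$, and $L$ is a division algebra if and only if the values of $\lambda$ generate $\frac1M\Z/\Z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inner}, we are classifying the central simple $Z$-algebras of dimension $ndm^2=M^2$ in which $K$ embeds.
By \ref{A} and \ref{C}, the central simple $Z$-algebras of dimension $M^2$ correspond to the Brauer classes killed by $M$, and the division algebras to the classes of order $M$.
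By \ref{C} again, the condition of Lemma~\ref{lem:embed} can be tested place by place, where it becomes the equation in the definition of $\Lambda_v$.
The discriminant is given by \ref{D}.
\end{proof}

Let $S$ be a finite set of places of $Z$ containing the archimedean places, those ramified in $F$, and those below a place $w$ with $\inv_wK\neq0$.
For $p\notin S$, the local degrees $[F_w:Z_p]$ are the cycle lengths of a Frobenius element $\Frob(p)\in G$.
Hence $\Lambda_p$ is the subgroup of $\Q/\Z$ of order $j\cdot\cycgcd(\Frob(p))$.
This order divides $jU$, so:
\begin{equation}\label{eq:order}
\text{for $p\notin S$, every nonzero element of $\Lambda_p$ has order at least $u$.}
\end{equation}
The elements of order exactly $u$ in $\Q/\Z$ are the nonzero elements of $W=\frac1u\Z/\Z$.
Put
\[
P=\{p\notin S: W\subseteq\Lambda_p\}=\{p\notin S: u\mid j\cdot\cycgcd(\Frob(p))\}.
\]

\begin{lemma}\label{lem:primes}
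For $y\geq1$, we have $\sum_{p\in P,\ \Nm p\leq y}\log\Nm p=\beta y+O\bigl(y/\ell(y)^2\bigr)$.
\end{lemma}

This is a case of Chebotarev's theorem with error term, but it already follows from \eqref{eq:landau}.

\begin{proof}
For a subgroup $J\subseteq G$, let $\pi_J(g)$ be the number of fixed points of $g$ on $G/J$.
Its average over $G$ is $1$.
For $p\notin S$, the field $\widehat F^J$ has exactly $\pi_J(\Frob(p))$ primes of norm $\Nm p$ above $p$.
Its other primes lie above $S$ or have residue degree at least $2$, so they contribute $O(\sqrt y\,\ell(y))$ to \eqref{eq:landau}.
Thus
\[
\sum_{p\notin S,\ \Nm p\leq y}\pi_J(\Frob(p))\log\Nm p=y+O\bigl(y/\ell(y)^2\bigr).
\]
Now $\pi_J(g)$ depends only on the conjugacy class of $\langle g\rangle$, and is nonzero exactly when $\langle g\rangle$ is conjugate to a subgroup of $J$.
If we let $J$ and $\langle g\rangle$ run over the classes of cyclic subgroups by increasing order, the matrix $(\pi_J(g))$ is therefore triangular with nonzero diagonal.
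So the $\pi_J$ span all functions that depend only on the class of $\langle g\rangle$.
The indicator function of $u\mid j\cdot\cycgcd(g)$ is one of these, and its average is $\beta$.
The lemma follows by linearity.
\end{proof}

\subsection{Counting maps with a prescribed sum}
\label{ss:count}

For a $W$-valued map $\nu$ on a set of primes, the height is simply $H(\nu)=\prod_{\nu(p)\neq0}\Nm p$.

\begin{proposition}\label{prop:count}
Let $Q$ be obtained from $P$ by removing finitely many primes.
For $t\in W$, let $A_t(x)$ be the number of maps $\nu\colon Q\to W$ with $\sigma(\nu)=t$ and $H(\nu)\leq x$.
There is a constant $c(Q)>0$ such that, for every $t\in W$,
\[
A_t(x)\sim c(Q)\,x(\log x)^{b-1}\qquad(x\to\infty).
\]
\end{proposition}

\begin{proof}
Implied constants in this proof may depend on $Q$.
By Lemma~\ref{lem:primes},
\[
\theta(y):=\sum_{p\in Q,\ \Nm p\leq y}\log\Nm p=\beta y+O\bigl(y/\ell(y)^2\bigr)\qquad(y\geq1).
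\]
Given $x$, write $y_\nu=x/H(\nu)$.
Sums over maps are restricted to those with $y_\nu\geq1$.
Define
\[
I_t(x)=\int_1^x\frac{A_t(y)}{y^2}\,dy=\frac1x\sum_{\sigma(\nu)=t}(y_\nu-1),
\qquad
E(x)=\sum_\nu\frac{y_\nu}{\ell(y_\nu)^2},
\]
and let $A=\sum_tA_t$ and $I=\sum_tI_t$.
The functions $I_t$ are continuous and piecewise $C^1$, and $I(x)>0$ for $x>1$ because the zero map is counted.
The sums over $\nu$ of $1$, of $\log y_\nu$ and of $\sqrt{y_\nu}$ are all $O(E(x))$.

\medskip\noindent\emph{Step 1: erasing a value.}
Since $\log x=\log H(\nu)+\log y_\nu$, we have
\[
A_t(x)\log x=\sum_{\sigma(\nu)=t}\ \sum_{p:\ \nu(p)\neq0}\log\Nm p+O(E(x)).
\]
Given a pair $(\nu,p)$ in this sum, let $\mu$ be $\nu$ with its value at $p$ replaced by $0$.
This is a bijection onto the pairs $(\mu,p)$ such that
\[
\sigma(\mu)\neq t,\qquad \Nm p\leq y_\mu,\qquad \mu(p)=0,
\]
the erased value being $t-\sigma(\mu)$.

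We may drop the condition $\mu(p)=0$.
Indeed, if $\Nm p\leq y_\mu$ and $\mu(p)\neq0$, then erasing the value of $\mu$ at $p$ gives a map $\mu'$ with $\Nm p^2\leq y_{\mu'}$, and each pair $(\mu',p)$ arises at most $u-1$ times.
The added pairs thus contribute at most $u\sum_{\mu'}\theta(\sqrt{y_{\mu'}})=O(E(x))$.
Consequently,
\begin{equation}\label{eq:key}
A_t(x)\log x=\sum_{\sigma(\mu)\neq t}\theta(y_\mu)+O(E(x))
=\beta x\bigl(I(x)-I_t(x)\bigr)+O(E(x)).
\end{equation}

\medskip\noindent\emph{Step 2: the total count.}
Let $x$ be large and $\delta=(\log\log x)^{-2}$.
For all $y\geq1$ we have $y/\ell(y)^2\ll\delta\,(\log x+y-1)$: the left side is at most $\sqrt{\log x}$ if $y\leq\sqrt{\log x}$, and at most $4\delta y$ otherwise.
Therefore
\[
E(x)\ll\delta\,\bigl(A(x)\log x+xI(x)\bigr).
\]
Summing \eqref{eq:key} over $t$ gives $A(x)\log x=bxI(x)+O(E(x))$.
Since $\delta\to0$, these two estimates imply
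\[
A(x)\log x=\bigl(b+O(\delta)\bigr)xI(x)\qquad\text{and}\qquad E(x)=o\bigl(xI(x)\bigr).
\]
As $I'(x)=A(x)/x^2$, the first relation reads
\[
\frac{I'(x)}{I(x)}=\frac b{x\log x}+O\Bigl(\frac1{x\log x\,(\log\log x)^2}\Bigr).
\]
The error term is integrable at infinity, so $\log I(x)-b\log\log x$ has a finite limit.
In other words, $I(x)\sim c(\log x)^b$ for some $c>0$.

\medskip\noindent\emph{Step 3: the individual counts.}
After division by $x$, equation \eqref{eq:key} now says that
\begin{equation}\label{eq:ode}
\frac{A_t(x)\log x}x+\beta I_t(x)\sim\beta c(\log x)^b.
\end{equation}
Multiply by $(\log x)^{\beta-1}/x$.
Since $b+\beta=u\beta$, we obtain
\[
\frac{d}{dx}\Bigl((\log x)^\beta I_t(x)\Bigr)\sim\beta c\,\frac{(\log x)^{u\beta-1}}x .
\]
The integral of the right side diverges, so integrating gives $(\log x)^\beta I_t(x)\sim\frac cu(\log x)^{u\beta}$, that is, $I_t(x)\sim\frac cu(\log x)^b$.
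Substituting this in \eqref{eq:ode} proves the proposition, with $c(Q)=\beta c\,(1-\frac1u)>0$.
\end{proof}

\subsection{Summation over cores}
\label{ss:cores}

\begin{definition}
A \emph{core} is a map $\rho$ such that $\rho(v)\in\Lambda_v$ for every place $v$, no value $\rho(p)$ with $p\notin S$ has order $u$, and $\sigma(\rho)\in W$.
We write $R$ for the set of cores, and put $P_\rho=\{p\in P:\rho(p)=0\}$.
\end{definition}

Given $\lambda\in\Lambda$, let $\nu$ consist of its values of order $u$ outside $S$, and let $\rho=\lambda-\nu$.
This identifies $\Lambda$ with the set of pairs $(\rho,\nu)$ such that
\[
\rho\in R,\qquad \nu\colon P_\rho\to W,\qquad \sigma(\nu)=-\sigma(\rho).
\]
The supports of $\rho$ and $\nu$ are disjoint, so $H(\lambda)=H(\rho)H(\nu)$.
Let $N_\rho(y)$ be the number of such $\nu$ with $H(\nu)\leq y$, for a given $\rho$.
By Proposition~\ref{prop:param},
\begin{equation}\label{eq:sum}
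N(x^a)=\sum_{\rho\in R}N_\rho\bigl(x/H(\rho)\bigr).
\end{equation}

\begin{lemma}\label{lem:sparse}
The series $\sum_{\rho\in R}\ell(H(\rho))/H(\rho)$ converges.
\end{lemma}

\begin{proof}
By \eqref{eq:order}, a nonzero value of a core at $p\notin S$ has order at least $u+1$.
It therefore contributes at least $\Nm p^\gamma$ to the height, where $\gamma=u^2/(u^2-1)>1$.
Choose $s$ with $1/\gamma<s<1$.
Then $\ell(y)/y\ll y^{-s}$ for $y\geq1$, and
\[
\sum_{\rho\in R}H(\rho)^{-s}\leq M^{|S|}\prod_{p\notin S}\bigl(1+M\Nm p^{-\gamma s}\bigr)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For each fixed core $\rho$, Proposition~\ref{prop:count} with $Q=P_\rho$ gives
\begin{equation}\label{eq:limit}
\lim_{x\to\infty}\frac{N_\rho(x/H(\rho))}{x\,\ell(x)^{b-1}}=\frac{c(P_\rho)}{H(\rho)}>0.
\end{equation}
Moreover, $N_\rho(y)$ is at most the number of all maps $P\to W$ of height at most $y$.
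By the same proposition with $Q=P$, this number is $O(y\,\ell(y)^{b-1})$ for $y\geq1$, and it is zero for $y<1$.
For $1\leq h\leq x$, the inequalities $\ell(x/h)\leq\ell(x)\leq\ell(h)\ell(x/h)$ give $\ell(x/h)^{b-1}\leq\ell(h)\ell(x)^{b-1}$, because $b>0$.
Hence, uniformly in $\rho\in R$ and $x\geq1$,
\begin{equation}\label{eq:dom}
\frac{N_\rho(x/H(\rho))}{x\,\ell(x)^{b-1}}\ll\frac{\ell(H(\rho))}{H(\rho)}.
\end{equation}
By Lemma~\ref{lem:sparse}, we can apply dominated convergence to \eqref{eq:sum}.
Putting $x=X^{1/a}$, we find
\[
\lim_{X\to\infty}\frac{N(X)}{X^{1/a}(\log X)^{b-1}}=C:=a^{1-b}\sum_{\rho\in R}\frac{c(P_\rho)}{H(\rho)}<\infty .
\]
If $R$ is empty, then $N$ is identically zero by \eqref{eq:sum}.
Otherwise $C$ is a nonempty sum of positive terms.
\end{proof}

\subsection{The case of division algebras}
\label{ss:division}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $\rho\in R$, let $V_\rho$ be the group generated by $W$ and the values of $\rho$.
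Let $R'$ be the set of cores with $V_\rho=\frac1M\Z/\Z$.
The values of $\lambda=\rho+\nu$ lie in $V_\rho$, and they generate it as soon as $\nu\neq0$, because $W$ has prime order.
By Proposition~\ref{prop:param}, a core outside $R'$ thus gives no division algebra, while a core in $R'$ gives only division algebras, except possibly for $\nu=0$.

So $N'(x^a)$ is the sum \eqref{eq:sum} restricted to $R'$, with each term decreased by at most $1$ and still nonnegative.
This change affects neither \eqref{eq:limit} nor \eqref{eq:dom}.
The previous argument therefore applies, with
\[
C'=a^{1-b}\sum_{\rho\in R'}\frac{c(P_\rho)}{H(\rho)}\leq C .
\]
If $R'$ is empty, then $N'$ is identically zero; otherwise $C'>0$.
\end{proof}

\begin{remark}
The proof also covers the refinement in \cite{gs} where finitely many local invariants are prescribed.
One adds the places concerned to $S$ and shrinks the corresponding sets $\Lambda_v$.
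Nothing was used in the count about $\Lambda_v$ for $v\in S$, except that it is a subset of $\frac1M\Z/\Z$.
\end{remark}

\begin{remark}
The constants can be made explicit afterwards.
For real $s>1$, we have $\prod_{p\in Q}(1+(u-1)\Nm p^{-s})=s\int_1^\infty A(x)x^{-s-1}\,dx$.
Inserting $A(x)\sim u\,c(Q)\,x(\log x)^{b-1}$ gives
\[
c(Q)=\frac1{u\,\Gamma(b)}\lim_{s\to1^+}(s-1)^b\prod_{p\in Q}\Bigl(1+\frac{u-1}{\Nm p^s}\Bigr).
\]
\end{remark}

\end{document}
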